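\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Lema}{Lemma}[section]
\newtheorem{Prop}[Lema]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{Def}[Lema]{Definition}
\newtheorem{Remark}[Lema]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}

\title[Equilibrium states for partially hyperbolic horseshoes]{A short proof of
uniqueness of equilibrium states for partially hyperbolic horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rios and Siqueira that
H\"older continuous potentials of small variation have a unique equilibrium
state for the projection of the partially hyperbolic horseshoes of D\'iaz,
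Horita, Rios and Sambarino. One estimate on weighted sums of cylinders shows
that every equilibrium state is absolutely continuous with respect to every
conformal measure, and uniqueness follows by restricting a conformal measure to
an invariant set. The proof allows twice the original bound on the variation.
We also recover the eigenfunction of the transfer operator and the result for
the three dimensional horseshoe.
\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism singles out invariant measures of a dynamical system
by weighing their entropy against the average of a given function.

\begin{Def}
Let $G$ be a continuous self-map of a compact metric space $\Lambda$, and let
$\phi\colon\Lambda\to\mathbb R$ be continuous. The \emph{pressure} of $\phi$ is
\[
P(\phi)=\sup\Big\{h_\mu(G)+\int\phi\,d\mu \;:\; \mu
\text{ is a $G$-invariant probability}\Big\}.
\]
A measure attaining the supremum is an \emph{equilibrium state}.
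\end{Def}

By the work of Sinai, Ruelle and Bowen, a H\"older continuous potential on a
transitive uniformly hyperbolic system has exactly one equilibrium state; see
\cite{B75}. For non-uniformly expanding maps, results of this kind were
obtained under restrictions on the potential by Oliveira and Viana \cite{OV},
Varandas and Viana \cite{VV}, and Ramos and Viana \cite{RV}. Climenhaga and
Thompson \cite{CT} extended Bowen's method of specification \cite{B74} to
non-uniform symbolic systems.

The horseshoes considered here were constructed by D\'iaz, Horita, Rios and
Sambarino \cite{DHRS}. Leplaideur, Oliveira and Rios \cite{LOR} showed that all
continuous potentials have equilibrium states, and that a smooth potential may
have two. Arbieto and Prudente \cite{AP} proved uniqueness for H\"older
potentials that depend only on the unstable coordinate.

Rios and Siqueira \cite{RS} projected the inverse of the horseshoe to a two
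dimensional map $G$. They proved that $G$ has a unique equilibrium state for
each H\"older potential with $\sup\phi-\inf\phi<\frac12\log\omega$, where
$\omega$ is the golden mean. Their proof uses the Pliss lemma, an eigenfunction
of the transfer operator, Rokhlin's formula, pressure on non-compact sets and
non-lacunary Gibbs measures, and it refers to \cite{OV} for several steps.
Ramos and Siqueira \cite{RaS} built on this theorem to treat more potentials on
the horseshoe and to obtain statistical properties. Oliveira, Oliveira and
Santana \cite{OOS} reached classes of potentials with large variation, one by
inducing and Sarig's theory of countable shifts, another by applying \cite{RV}.

We prove the theorem of Rios and Siqueira with none of these tools, for the
larger class $\sup\phi-\inf\phi<\log\omega$. Only textbook results are quoted.
There are three steps.
\begin{enumerate}
\item A cross-ratio identity shows that any fixed positive frequency of visits
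to the expanding rectangle makes a cylinder exponentially small.
\item Hence the cylinders that meet a compact null set of a conformal measure
have total weight tending to zero. By concavity of the logarithm, such a set is
null for every equilibrium state.
\item The normalized restriction of a conformal measure to an invariant set is
conformal. So no invariant set can separate two equilibrium states.
\end{enumerate}

Each step has antecedents. The first is a form, for whole intervals, of the
derivative computation in \cite{DHRS} and \cite[Lemma~3.1]{LOR}. In the second
we cut a word into a good part and a tail of summable weight, as in \cite{CT},
which is the work closest to ours in method. The good parts are a symbolic form
of the hyperbolic times of \cite{ABV}; frequencies of symbols are used for the
same purpose in \cite{OV,RS,OOS}. The concavity argument is Bowen's \cite{B74}.
Absolute continuity with respect to a conformal measure is also the route to
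uniqueness in \cite{VV}, and mutually singular conformal measures are used as
in the third step by Sumi and Urba\'nski \cite[Theorem~5.7]{SU}. Bounding the
variation by the entropy goes back to Hofbauer and Keller \cite{HK}.

The simplification comes from running the arguments of \cite{B74,CT} against an
\emph{arbitrary conformal} measure. Its lower bound on cylinders takes one line
and also bounds the partition sums. The construction of an invariant Gibbs
measure, and the proof that it is ergodic, are then unnecessary.

Section~\ref{s.main} describes the maps and states the results.
Section~\ref{s.B} contains the estimates and proves Theorem~\ref{B}, on the
transfer operator. Sections~\ref{s.exist} and~\ref{s.unique} prove the main
result, Theorem~\ref{A}; for this, Subsection~\ref{s.eigen} can be skipped.
Section~\ref{s.horse} deduces Theorem~\ref{C}, on the horseshoe.

\section{Main results}\label{s.main}

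Fix $0<\rho,\sigma<1/3$, $\beta>6$ and $3<\beta_1<4$. Let $f$ be the increasing
homeomorphism of $[0,1]$ given by
\[
f(y)=\frac{ey}{1+(e-1)y},\qquad\text{so that}\qquad
\frac{f(y)}{1-f(y)}=e\,\frac{y}{1-y}.
\]
On $\tilde R_0=[0,1]^2\times[0,1/6]$ and $\tilde R_1=[0,1]^2\times[5/6,1]$ the
horseshoe map is
\[
F(x,y,z)=\begin{cases}
\big(\rho x,\ f(y),\ \beta z\big)&\text{on }\tilde R_0,\\
\big(\tfrac34-\rho x,\ \sigma(1-y),\ \beta_1(z-\tfrac56)\big)
 &\text{on }\tilde R_1.
\end{cases}
\]
It restricts to a homeomorphism of the compact set $\Omega$ of points whose
full orbit stays in $\tilde R_0\cup\tilde R_1$.

The projected map is defined on the disjoint rectangles\footnote{In the arXiv
version of \cite{RS} the second factor of $R_3$ is written as a translate of
$[0,1]$. We use the coordinate in which the formulas for $G$ hold, as does
\cite{OOS}.}
\begin{gather*}
R_1=[0,\rho]\times[0,1]\times\{0\},\qquad
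R_2=[\tfrac34-\rho,\tfrac34]\times[0,\sigma]\times\{0\},\\
R_3=[0,\rho]\times[0,1]\times\{\tfrac56\}
\end{gather*}
by
\[
G(x,y,z)=\begin{cases}
\big(x/\rho,\ f^{-1}(y),\ 0\big)&\text{on }R_1\cup R_3,\\
\big((\tfrac34-x)/\rho,\ 1-y/\sigma,\ \tfrac56\big)&\text{on }R_2.
\end{cases}
\]
It sends each of $R_1$ and $R_3$ homeomorphically onto
$[0,1]^2\times\{0\}\supset R_1\cup R_2$, and $R_2$ homeomorphically onto
$[0,1]^2\times\{5/6\}\supset R_3$. We restrict $G$ to the compact set
$\Lambda=\bigcap_{n\ge0}G^{-n}(R_1\cup R_2\cup R_3)$. The distance $d$ comes
from the maximum norm, so $\diam\Lambda\le1$.

A \emph{word} is a finite string $w=w_0\dots w_{n-1}$ that obeys the rules
\[
1\to1,2,\qquad 2\to3,\qquad 3\to1,2.
\]
Let $W_n$ be the set of words of length $n$. The numbers
$\#W_1,\#W_2,\dots$ are the Fibonacci numbers $3,5,8,\dots$, so
$\#W_n\ge\omega^n$, where $\omega=(1+\sqrt5)/2$. The \emph{cylinders}
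\[
[w]=\{X\in\Lambda: G^jX\in R_{w_j}\text{ for }0\le j<n\},\qquad w\in W_n,
\]
are open and closed in $\Lambda$, and form a partition $\RR^n$. We write
$\RR^n(X)$ for the one containing $X$. The empty word is allowed, with cylinder
$\Lambda$. For $n\ge1$, the map $G^n$ sends $[w]$ bijectively onto $[3]$ if $w$
ends in $2$, and onto $[1]\cup[2]$ otherwise. Consequently
\begin{equation}\label{onto}
G^{n+2}[w]=\Lambda\qquad\text{for all }n\ge0\text{ and }w\in W_n.
\end{equation}

\begin{maintheorem}\label{A}
If $\phi\colon\Lambda\to\mathbb R$ is H\"older continuous and
\begin{equation}\label{small}
\sup\phi-\inf\phi<\log\omega,
\end{equation}
then $(G,\phi)$ has exactly one equilibrium state.
\end{maintheorem}

Remark~\ref{r.hyp} shows that \eqref{small} can be replaced by
$\sup\phi<P(\phi)$.

\subsection{The Ruelle--Perron--Frobenius operator}
Put $S_n\phi=\sum_{j=0}^{n-1}\phi\circ G^j$. The transfer operator
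$\LL=\LL_\phi$ acts on $\mathcal C(\Lambda)$, and its powers are given by
\[
\LL^n\psi(X)=\sum_{G^nY=X}e^{S_n\phi(Y)}\psi(Y).
\]
Its dual acts on measures by $\int\psi\,d\LL^*\eta=\int\LL\psi\,d\eta$. This
identity extends from continuous to bounded Borel functions $\psi$.

\begin{maintheorem}\label{B}
Let $\phi$ be as in Theorem~\ref{A}, and let $\lambda$ be the spectral radius
of $\LL$. Then $\LL^*\nu=\lambda\nu$ and $\LL h=\lambda h$ for some probability
$\nu$ and some H\"older continuous function $h>0$.
\end{maintheorem}

\begin{maintheorem}\label{C}
Let $\varphi\colon\tilde R_0\cup\tilde R_1\to\mathbb R$ be H\"older continuous
and independent of $z$ on each of $\tilde R_0$ and $\tilde R_1$. If
$\sup\varphi-\inf\varphi<\log\omega$, then $(F|_\Omega,\varphi)$ has exactly
one equilibrium state.
\end{maintheorem}

These statements contain the three main theorems of \cite{RS}. Throughout,
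$C,\delta>0$ are such that $|\phi(X)-\phi(Y)|\le C\,d(X,Y)^\delta$.

\section{Proof of Theorem B}\label{s.B}

Since $\LL1>0$, the map $\eta\mapsto\LL^*\eta/\int\LL1\,d\eta$ is continuous on
the weak$^*$ compact convex set of probabilities on $\Lambda$. The
Schauder--Tychonoff theorem gives a fixed point, which is an eigenmeasure of
$\LL^*$. We fix its eigenvalue $\lambda>0$; it will turn out to be the spectral
radius. \emph{Any} probability $\nu$ with $\LL^*\nu=\lambda\nu$ is called
\emph{conformal}.

\begin{Lema}\label{l.lower}
For every conformal $\nu$ and every $w\in W_n$,
\begin{equation}\label{lower}
\nu[w]\ge\lambda^{-n-2}e^{2\inf\phi}\,\inf_{[w]}e^{S_n\phi}.
\end{equation}
Moreover, \eqref{small} implies $\lambda>e^{\sup\phi}$.
\end{Lema}

\begin{proof}
We have $\nu[w]=\lambda^{-n-2}\int\LL^{n+2}\chi_{[w]}\,d\nu$, and by
\eqref{onto} every point has a $G^{n+2}$-preimage in $[w]$. This gives
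\eqref{lower}. Summing over $W_n$ yields
$1\ge\omega^n(e^{\inf\phi}/\lambda)^{n+2}$ for all $n$. Hence
$\lambda\ge\omega e^{\inf\phi}>e^{\sup\phi}$.
\end{proof}

\subsection{Hyperbolic words}
Let $t(w)$ be the number of symbols $2$ in $w$.

\begin{Lema}\label{l.diam}
For each integer $N\ge1$ there is $\theta\in(0,1)$ such that
\[
\diam[w]\le\theta^{\,t(w)-n/N-1}\qquad\text{for all }n\ge0\text{ and }w\in W_n.
\]
\end{Lema}

\begin{proof}
Put $f_1=f_3=f$ and $f_2(y)=\sigma(1-y)$. For an interval
$I=[a,b]\subset[0,1]$ with $a<b$, consider the cross-ratio
\[
s(I)=\frac{b-a}{b(1-a)}=1-\frac{a}{1-a}\cdot\frac{1-b}{b}.
\]
Then $|I|\le s(I)\le1$. The second expression shows that $s(f(I))=s(I)$. The
first, applied to $f_2(I)=[\sigma(1-b),\sigma(1-a)]$, gives
\[
s(f_2(I))=q(b)\,s(I),\qquad\text{where}\quad q(b)=\frac{b}{1-\sigma+\sigma b}.
\]
The function $q$ is strictly increasing and $q(1)=1$. So no $f_i$ increases
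$s$, and $\theta:=\max\{\rho,\,q(f^N(\sigma))\}<1$.

Let $n\ge1$, the case $n=0$ being trivial. Define $I_n=[0,1]$ and
$I_j=f_{w_j}(I_{j+1})$ for $j=n-1,\dots,0$. On $[w]$ the coordinate $z$ is
constant, $x$ varies by at most $\rho^n\le\theta^{t(w)}$, and $y$ lies in
$I_0$. It remains to bound $|I_0|$.

Suppose that $w_j=2$ and that the next $2$ is at a position $i\le j+N$. Since
$I_i\subset[0,\sigma]$ and $f(y)\ge y$, we have
$I_{j+1}=f^{i-j-1}(I_i)\subset[0,f^N(\sigma)]$. Thus
$s(I_j)\le\theta\,s(I_{j+1})$. This applies to every symbol $2$ except the last
one and at most $n/N$ others. Therefore
$|I_0|\le s(I_0)\le\theta^{\,t(w)-n/N-1}$.
\end{proof}

The numbers $c_N=N^{2/N}(1+1/N)$ tend to $1$. By Lemma~\ref{l.lower} we can
fix $N$, for the rest of this section, so that
\[
\tau:=c_N\,e^{\sup\phi}/\lambda<1.
\]

\begin{Def}
A word $v\in W_k$ is \emph{sparse} if $t(v)\le2k/N$. A word is
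\emph{hyperbolic} if none of its nonempty suffixes, itself included, is sparse.
The empty word is both sparse and hyperbolic.
\end{Def}

By Lemma~\ref{l.diam},
\begin{equation}\label{rn}
\diam[w]\le r_n:=\theta^{\,n/N-1}\qquad
\text{if $w\in W_n$ is empty or not sparse.}
\end{equation}
Every word has a \emph{splitting} $w=uv$, where $v$ is its longest sparse
suffix. The prefix $u$ is hyperbolic: if it had a nonempty sparse suffix $v'$,
then $v'v$ would be a longer sparse suffix of $w$.

\subsection{Weights and conformal measures}
The \emph{weight} of $w\in W_n$ is
\[
p(w)=\lambda^{-n}\sup_{[w]}e^{S_n\phi}.
\]
Clearly $p(uv)\le p(u)p(v)$.

\begin{Lema}\label{l.weights}
\textup{(a)} The sparse words of length $k$ have total weight at most
$2\tau^k$.

\textup{(b)} There is $K_1$ such that $p(u)\le K_1\nu[u]$ for every hyperbolic
word $u$ and every conformal $\nu$.
\end{Lema}

\begin{proof}
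(a) The set $J\subset\{0,\dots,k-1\}$ of positions of the symbol $2$ determines
a word, up to two choices for its first symbol. Summing over all subsets $J$,
we see that there are at most $2\sum_JN^{2k/N-\#J}=2c_N^k$ sparse words. Each
has weight at most $(e^{\sup\phi}/\lambda)^k$.

(b) Let $u\in W_n$ be hyperbolic and $X,Y\in[u]$. For $1\le j\le n$, the points
$G^{n-j}X$ and $G^{n-j}Y$ lie in the cylinder of the suffix of $u$ of length
$j$. By \eqref{rn},
\[
|S_n\phi(X)-S_n\phi(Y)|\le C\sum_{j\ge1}r_j^\delta=:K_0<\infty.
\]
Now \eqref{lower} gives the claim with $K_1=\lambda^2e^{K_0-2\inf\phi}$.
\end{proof}

For $D\subset\Lambda$, let $Z_n(D)$ be the total weight of the words
$w\in W_n$ whose cylinders meet $D$. The following is our main estimate.

\begin{Prop}\label{p.main}
There is $K$ such that $Z_n(\Lambda)\le K$ for all $n$. If $D$ is compact and
$\nu(D)=0$ for some conformal $\nu$, then $Z_n(D)\to0$.
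\end{Prop}

\begin{proof}
Let $\nu$ be conformal and $D$ compact and nonempty. Put
$D_m=\{X\in\Lambda:d(X,D)\le r_m\}$. Suppose that $w\in W_n$, that $[w]$ meets
$D$, and that the splitting $w=uv$ has $v\in W_k$. Then $[u]$ meets $D$, so
$[u]\subset D_{n-k}$ by \eqref{rn}. Cylinders of the same length are disjoint,
and therefore Lemma~\ref{l.weights} gives
\[
Z_n(D)\le2K_1\sum_{k=0}^n\tau^k\,\nu(D_{n-k}).
\]
This is at most $K:=2K_1/(1-\tau)$. If $\nu(D)=0$, then $\nu(D_m)\to0$, and the
sum tends to zero by dominated convergence.
\end{proof}

\subsection{The eigenfunction}\label{s.eigen}
Let $\nu$ be conformal and $g_n=\lambda^{-n}\LL^n1$. Then $\int g_n\,d\nu=1$
and $0<g_n\le Z_n(\Lambda)\le K$. Hence $\|\LL^n\|=\sup\LL^n1$ lies between
$\lambda^n$ and $K\lambda^n$, and $\lambda$ is the spectral radius.

\begin{Lema}\label{l.holder}
The functions $g_n$ are H\"older continuous, with exponent and constant
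independent of $n$.
\end{Lema}

\begin{proof}
Choose $0<\alpha<\delta$ with $e^\alpha\tau<1$ and
$e^\alpha\theta^{(\delta-\alpha)/N}<1$. As $0<g_n\le K$, it is enough to
compare points $X,Y$ of the same rectangle. Their $G^n$-preimages come in pairs
$X_w,Y_w\in[w]$, with at most one pair for each $w\in W_n$.

Let $k$ be the length of the longest sparse suffix of $w$, and put
$d_j=d(G^{n-j}X_w,G^{n-j}Y_w)\le1$. Since $f'\le e$, the inverse branches of
$G$ are $e$-Lipschitz, so $d_j\le e^jd(X,Y)$. For $j>k$ we also have
$d_j\le r_j$. Writing $d_j^\delta=d_j^\alpha d_j^{\delta-\alpha}$, we get
\begin{align*}
|S_n\phi(X_w)-S_n\phi(Y_w)|
&\le C\,d(X,Y)^\alpha\Big(\sum_{j=1}^ke^{\alpha j}
 +\sum_{j>k}e^{\alpha j}r_j^{\delta-\alpha}\Big)\\
&\le K_2\,e^{\alpha k}\,d(X,Y)^\alpha
\end{align*}
for a constant $K_2$. By Lemma~\ref{l.weights}, the words with a given $k$ have
total weight at most $2K_1\tau^k$. Since
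$|e^a-e^b|\le\max\{e^a,e^b\}\,|a-b|$, it follows that
\[
|g_n(X)-g_n(Y)|\le2K_1K_2\,d(X,Y)^\alpha\sum_{k\ge0}(e^\alpha\tau)^k.\qedhere
\]
\end{proof}

By the Arzel\`a--Ascoli theorem, a subsequence of
$\frac1n\sum_{j=0}^{n-1}g_j$ converges uniformly to an $\alpha$-H\"older
function $h$ with $0\le h\le K$ and $\int h\,d\nu=1$. Since
$\LL g_j=\lambda g_{j+1}$ and the $g_j$ are uniformly bounded,
$\LL h=\lambda h$.

Suppose that $h$ vanishes at some point. Then it vanishes at all iterated
preimages of that point, and so, by \eqref{onto}, somewhere in every cylinder.
Thus $h=O(r_n^\alpha)$ on the cylinders of the non-sparse words in $W_n$. The
remaining cylinders have total measure at most $2\tau^n$, because
$\nu[v]=\lambda^{-n}\int\LL^n\chi_{[v]}\,d\nu\le p(v)$. Letting $n\to\infty$
gives $\int h\,d\nu=0$, a contradiction. So $h>0$, and Theorem~\ref{B} is
proved.

\section{Existence of equilibrium states}\label{s.exist}

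For an invariant probability $\mu$, put
$H_n(\mu)=-\sum_{w\in W_n}\mu[w]\log\mu[w]$. The entropy of $G$ relative to the
partition $\RR^1$ is $h_\mu(G,\RR^1)=\inf_{n\ge1}H_n(\mu)/n$. We use three
standard facts; see \cite[Chapters 4, 8 and 9]{W}.
\begin{itemize}
\item \emph{Kolmogorov--Sinai theorem.} If $\diam\RR^n(X)\to0$ for
$\mu$-almost every $X$, then $\RR^1$ is a generator and
$h_\mu(G)=h_\mu(G,\RR^1)$.
\item \emph{Jacobs' theorem.} Both $h_\mu(G)$ and $h_\mu(G,\RR^1)$ are the
averages of their values on the ergodic components of $\mu$.
\item \emph{Variational principle.} If $\varepsilon>0$ and each $E_n$ is an
$(n,\varepsilon)$-separated set, then
$P(\phi)\ge\limsup_n\frac1n\log\sum_{X\in E_n}e^{S_n\phi(X)}$.
\end{itemize}
Existence will follow, as in \cite{LOR}, from semicontinuity of the entropy.

\begin{Lema}\label{l.entropy}
Every invariant probability $\mu$ satisfies $h_\mu(G)=\inf_{n\ge1}H_n(\mu)/n$.
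\end{Lema}

\begin{proof}
By Jacobs' theorem we may assume that $\mu$ is ergodic. If $\mu[2]>0$, apply
Lemma~\ref{l.diam} with any $N>1/\mu[2]$. Birkhoff's theorem then gives
$\diam\RR^n(X)\to0$ almost everywhere, and the Kolmogorov--Sinai theorem
applies.

If $\mu[2]=0$, almost every point is recurrent and never visits $R_2$. Its
orbit is an orbit of $(x,y,z)\mapsto(x/\rho,f^{-1}(y),0)$, whose only recurrent
points are the fixed points $(0,0,0)$ and $(0,1,0)$. So $\mu$ is a Dirac
measure, and both sides vanish.
\end{proof}

\begin{Prop}\label{p.exist}
The pair $(G,\phi)$ has an equilibrium state, and $P(\phi)\ge\log\lambda$.
\end{Prop}

\begin{proof}
Each $H_n$ is weak$^*$ continuous, because cylinders are open and closed. By
Lemma~\ref{l.entropy}, the function $\mu\mapsto h_\mu(G)+\int\phi\,d\mu$ is
finite and upper semicontinuous on the compact set of invariant probabilities.
It therefore has a maximum.

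As $\int\LL^n1\,d\nu=\lambda^n$ for conformal $\nu$, there is a point $X_n$
with $\LL^n1(X_n)\ge\lambda^n$. The points of $E_n=G^{-n}(X_n)$ lie in distinct
elements of $\RR^n$. So $E_n$ is $(n,\varepsilon)$-separated whenever
$\varepsilon$ is less than the distances between the rectangles, and the
variational principle gives $P(\phi)\ge\log\lambda$.
\end{proof}

\section{Uniqueness}\label{s.unique}

\begin{Prop}\label{p.ac}
Every equilibrium state $\mu$ is absolutely continuous with respect to every
conformal measure $\nu$.
\end{Prop}

\begin{proof}
By inner regularity, it suffices to show that $\mu(D)=0$ for each compact $D$
with $\nu(D)=0$. The sums below run over the words $w\in W_n$ with $\mu[w]>0$.
By Proposition~\ref{p.exist} and Lemma~\ref{l.entropy},
\begin{align*}
0\le n\big(P(\phi)-\log\lambda\big)
&\le H_n(\mu)+\int S_n\phi\,d\mu-n\log\lambda\\
&\le\sum_w\mu[w]\log\frac{p(w)}{\mu[w]}.
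\end{align*}
Fix $M>1$. Put $a(w)=M$ if $[w]$ meets $D$, and $a(w)=1$ otherwise, so that
$\mu(D)\log M\le\sum_w\mu[w]\log a(w)$. Adding the two inequalities and using
the concavity of the logarithm, we obtain
\[
\mu(D)\log M\le\sum_w\mu[w]\log\frac{a(w)p(w)}{\mu[w]}
\le\log\big(Z_n(\Lambda)+MZ_n(D)\big).
\]
Letting $n\to\infty$, Proposition~\ref{p.main} gives $\mu(D)\log M\le\log K$.
Since $M$ is arbitrary, $\mu(D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Existence is in Proposition~\ref{p.exist}. By Jacobs' theorem, almost every
ergodic component of an equilibrium state is an equilibrium state. So if
uniqueness fails, there are two distinct ergodic equilibrium states $\mu_1$ and
$\mu_2$. Let $E$ be the Borel set of points $X$ for which
$\frac1n\sum_{j<n}\psi(G^jX)\to\int\psi\,d\mu_1$ for all
$\psi\in\mathcal C(\Lambda)$. Then $G^{-1}E=E$, and Birkhoff's theorem gives
$\mu_1(E)=1$ and $\mu_2(E)=0$.

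Take a conformal $\nu$. Proposition~\ref{p.ac}, applied to $\mu_1$, shows that
$\nu(E)>0$. Since $G^{-1}E=E$, we have $\LL(\chi_E\psi)=\chi_E\LL\psi$ for all
$\psi$. Hence
\[
\nu_E:=\nu(\,\cdot\cap E)/\nu(E)
\]
is also conformal. But $\nu_E(\Lambda\setminus E)=0$ and
$\mu_2(\Lambda\setminus E)=1$, which contradicts Proposition~\ref{p.ac}.
\end{proof}

\begin{Remark}
The equilibrium state $\mu$ is $h\nu$, as in \cite{RS}. Indeed, $h\nu$ is
invariant, because
$\int(\psi\circ G)h\,d\nu=\lambda^{-1}\int\psi\,\LL h\,d\nu=\int\psi h\,d\nu$.
It is ergodic: if $E=G^{-1}E$ and $0<\nu(E)<1$, then $\mu$ would be absolutely
continuous with respect to both $\nu_E$ and $\nu_{\Lambda\setminus E}$. Since
$h>0$, we have $\mu\ll h\nu$, and so $\mu=h\nu$.
\end{Remark}

\begin{Remark}\label{r.hyp}
Theorems~\ref{A} and~\ref{B} hold for every H\"older potential with
$\sup\phi<P(\phi)$. We used \eqref{small} only to get $\lambda>e^{\sup\phi}$,
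and this inequality is not needed for \eqref{lower}, Lemma~\ref{l.diam} or
Section~\ref{s.exist}. So it is enough to check that $P(\phi)\le\log\lambda$.

Let $\mu$ be an ergodic equilibrium state. It has positive entropy, so the
proof of Lemma~\ref{l.entropy} shows that
$\varepsilon_j:=C\int(\diam\RR^j(X))^\delta\,d\mu(X)\to0$. The oscillation of
$S_n\phi$ on $\RR^n(X)$ is at most
$C\sum_{j=1}^n(\diam\RR^j(G^{n-j}X))^\delta$. By concavity of the logarithm,
\eqref{lower} and the invariance of $\mu$,
\begin{align*}
nh_\mu(G)\le H_n(\mu)&\le-\sum_{w\in W_n}\mu[w]\log\nu[w]\\
&\le n\log\lambda-n\int\phi\,d\mu+\sum_{j=1}^n\varepsilon_j+O(1).
\end{align*}
Now divide by $n$ and let $n\to\infty$. For the map $G$, this decides the
alternative stated in the fourth main theorem of \cite{OOS}, where uniqueness
is obtained when, in addition, $\sup\phi=\phi(0,0,0)$.
\end{Remark}

\section{Equilibrium states for the horseshoe}\label{s.horse}

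Define $\pi(x,y,z)=(x,y,0)$ on $\tilde R_0$ and $\pi(x,y,z)=(x,y,5/6)$ on
$\tilde R_1$. The natural extension of $G$ is the map
$\hat G(X_0,X_1,\dots)=(GX_0,X_0,X_1,\dots)$ on
\[
\hat\Lambda=\{(X_n)_{n\ge0}: X_n\in\Lambda,\ GX_{n+1}=X_n\}.
\]

\begin{Lema}\label{l.ext}
The map $\Pi(Y)=(\pi F^nY)_{n\ge0}$ is a homeomorphism from $\Omega$ onto
$\hat\Lambda$, and $\Pi\circ F^{-1}=\hat G\circ\Pi$.
\end{Lema}

\begin{proof}
Let $Y\in\Omega$. If $Y\in F(\tilde R_0)$, then $\pi Y\in R_1\cup R_3$. If
$Y\in F(\tilde R_1)$, its height is at most $\beta_1/6<5/6$, so
$Y\in\tilde R_0$ and $\pi Y\in R_2$. In both cases the formulas give
$G\pi Y=\pi F^{-1}Y$. Hence $\Pi$ maps $\Omega$ continuously into
$\hat\Lambda$ and satisfies the stated identity. By compactness, it remains to
show that $\Pi$ is bijective.

Given $(X_n)\in\hat\Lambda$, put $X_{-n}=G^nX_0$ for $n\ge1$, and consider the
vertical segments $J_n=\pi^{-1}(X_n)$, $n\in\mathbb Z$. The segment $F(J_n)$
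lies on the vertical line through $X_{n+1}$. Its heights fill
$[0,\beta/6]\supset[0,1]$ if $X_{n+1}\in R_1\cup R_3$, and
$[0,\beta_1/6]\supset[0,1/6]$ if $X_{n+1}\in R_2$. So
$F(J_n)\supset J_{n+1}$. As $F$ stretches vertical segments by a factor greater
than $3$, the nested segments $F^{-n}(J_n)$, $n\ge0$, have exactly one common
point $Y$. It satisfies $F^nY\in J_n$ for all $n\in\mathbb Z$. Thus
$Y\in\Omega$, and $Y$ is the only point with $\Pi(Y)=(X_n)_{n\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For a continuous surjection of a compact metric space, the projection
$(X_n)\mapsto X_0$ induces an entropy-preserving bijection between the
invariant probabilities of the natural extension and those of the map
\cite{Ro}. Also, $F$ and $F^{-1}$ have the same invariant measures on $\Omega$,
with the same entropies. By Lemma~\ref{l.ext}, $\eta\mapsto\pi_*\eta$ is
therefore an entropy-preserving bijection from the $F$-invariant to the
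$G$-invariant probabilities.

The potential $\phi=\varphi|_\Lambda$ satisfies the hypotheses of
Theorem~\ref{A}, and $\varphi=\phi\circ\pi$ on $\Omega$. Hence
\[
h_\eta(F)+\int\varphi\,d\eta=h_{\pi_*\eta}(G)+\int\phi\,d\pi_*\eta.
\]
So $\pi_*$ is a bijection between the equilibrium states of the two systems,
and Theorem~\ref{A} completes the proof.
\end{proof}

\end{document}
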